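# A single reduction for the hardness of $(k,\ell)$-center clustering of curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $(k,\ell)$-center problem asks for $k$ polygonal curves, each with at most $\ell$ vertices, that minimize the largest Fréchet distance from an input curve to its nearest center. Buchin et al. (SODA 2019) proved that it is NP-hard to approximate even for $k=1$. Their factors range from $1.5$ to about $2.598$, depending on the dimension and on whether the distance is discrete or continuous, and they come from three constructions. We derive all of these bounds from one short reduction from graph 3-coloring. It uses only curves on the real line, treats both distances at once, and excludes every factor below $3$. A small change to the same curves shows that the minimum enclosing ball, where $\ell=\infty$, is NP-hard to approximate within any factor below $2$.

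## 1 Introduction

A common way to summarize a collection of trajectories or time series is to replace it by a few short representative curves. Driemel, Krivošija and Sohler [7] formalized this task as the $(k,\ell)$-CENTER problem. The input is a set $\mathcal G$ of polygonal curves in $\mathbb R^d$ together with integers $k$ and $\ell$. A solution consists of $k$ curves in $\mathbb R^d$ with at most $\ell$ vertices each. Its cost is the largest distance from a curve of $\mathcal G$ to the nearest of them, measured by the discrete or the continuous Fréchet distance.

For constant $k$ and $\ell$, Driemel et al. gave an approximation scheme for one-dimensional curves. Buchin, Driemel, Gudmundsson, Horton, Kostitsyna, Löffler and Struijs [4] showed that, unless $\mathsf P=\mathsf{NP}$, no such scheme exists when $\ell$ is part of the input, even for $k=1$. They reduce from the binary shortest common supersequence problem [11], using two constructions on the line and one in the plane. The planar construction is analyzed separately for the two distances. A Turing reduction built on the same gadgets shows that the minimum enclosing ball problem ($k=1$, $\ell=\infty$) is NP-hard. These gadgets were later reused for the median objective [5].

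In 2025, Buchin, Conradi, Deryckere, Hagedoorn and Rehs [3] announced a tight lower bound for approximating $(k,\ell)$-CENTER. We have seen only the title and opening of that contribution. We therefore cannot compare its hypotheses or its proof with ours, and we claim no priority for the constant $3$.

**Our results.** We give a simpler proof of the hardness results of [4], with the larger factors shown in Table 1. A single construction covers every dimension and both distances. It needs no planar geometry, no free-space diagrams and no analysis of overlapping gadgets. The only hardness result we use is the NP-completeness of 3-colorability [9].

| Problem | Discrete [4] | Continuous [4] | Here, both distances |
|---|---|---|---|
| $(1,\ell)$-CENTER, $d=1$ | $2$ | $1.5$ | $3$ (Theorem 1) |
| $(1,\ell)$-CENTER, $d\ge2$ | $3\sin\frac\pi3\approx2.598$ | $2.25$ | $3$ (Theorem 1) |
| Minimum enclosing ball | exact problem only | exact problem only | $2$ (Theorem 6) |

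*Table 1. Approximation within any factor smaller than the stated number is NP-hard.*

We do not revisit the algorithms of [4]. They achieve factor $3$ for the discrete distance, and also for the continuous distance whenever optimal simplifications can be computed exactly, so Theorem 1 is tight in those cases. Theorem 6 is tight because any input curve is a $2$-approximate center.

Two ingredients come from [4]: nested gadgets of radii $1$, $2$ and $3$ around a common point, and long repetitions that make all other vertices negligible. Our intermediate problem is to translate sets of integers so that their union is small. It is a bounded-shift form of a problem studied by Nicolas and Böcker [10]. Bulteau, Froese and Niedermeier [6] used shifted strings to prove that averaging under dynamic time warping is hard. Curves whose ends absorb an offset are familiar from Bringmann's lower bound for computing the Fréchet distance [2].

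Section 2 fixes notation and Section 3 explains the idea. Section 4 contains the complete proof, and Section 5 extends it to the minimum enclosing ball.

## 2 Preliminaries

A polygonal curve $c$ is given by its vertex sequence, whose length we denote by $|c|$. We also view $c$ as a function on the time interval $[0,1]$ that is linear on each edge.

The *continuous Fréchet distance* [1] is
$$d_F(c,\gamma)=\inf_f\ \max_{t\in[0,1]}\|c(t)-\gamma(f(t))\|,$$
where $f$ ranges over the increasing homeomorphisms of $[0,1]$. Thus, if $d_F(c,\gamma)<r$, we can leave $c$ unchanged and reparameterize $\gamma$ so that $\|c(t)-\gamma(t)\|<r$ for all $t$.

An *alignment* of two vertex sequences starts by matching their first vertices and ends by matching their last vertices. In each step it advances by one vertex in one or both sequences. The *discrete Fréchet distance* $d_{DF}$ is the minimum, over all alignments, of the largest distance between matched vertices. Interpolating an alignment linearly shows that $d_F\le d_{DF}$ [8].

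## 3 Sketch of the Reduction

Each vertex of a graph becomes a curve on the line that alternates between peaks and zigzags around $0$. Most zigzags have amplitude $1$, and a few *marked* ones have amplitude $3$. A center vertex at $0$ covers an unmarked zigzag at distance $1$. A center zigzag of amplitude $2$ covers either kind. On the other hand, every center at distance less than $3$ must follow each sign change of a marked zigzag. The complexity of a center therefore counts the places where it meets a mark.

The peaks rise in unit steps from $0$ to $15$, stay there, and return to $0$ in unit steps. Because the steps are small, each input curve may be shifted against the center by $-1$, $0$ or $1$ peaks. Because the peaks in the middle are high, the shift cannot change along the way. The shift of a curve will be the color of its vertex. We place the marks so that adjacent vertices can share a zigzag of the center only if their colors differ.

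## 4 Hardness of Approximation

### 4.1 The Reduction

Let $G=(V,E)$ be a simple graph with edges $(u_1,v_1),\dots,(u_q,v_q)$, where $q\ge1$ and each edge is oriented arbitrarily. Set
$$N=20(q+1),\qquad s=2(N+1),\qquad \ell=s(4q+1).$$
For $a\in\{1,2,3\}$, the *zigzag* $Z_a$ is the alternating sequence $-a,a,-a,\dots,-a$ with $s+1$ terms. For $0\le j\le N$, *peak* $j$ is a vertex at
$$h_j=\min\{j,\ 15,\ N-j\}.$$
The *marks* of a vertex $w\in V$ are the elements of
$$M_w=\{20i\pm1,\ 20i\pm2 : u_i=w\}\ \cup\ \{20i : v_i=w\}.$$
All marks lie between $18$ and $N-18$.

The curve $\gamma_w$ is the concatenation of blocks $j=0,\dots,N$, where
$$\text{block } j \text{ of }\gamma_w=\begin{cases}h_j\ Z_3&\text{if } j\in M_w,\\ h_j\ Z_1&\text{otherwise.}\end{cases}$$
The instance consists of the curves $\gamma_w$ for $w\in V$, the bound $\ell$, and $k=1$. Each curve has $O(q^2)$ vertices with integer coordinates in $[-3,15]$, so the reduction takes polynomial time.

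**Theorem 1.** *For every $d\ge1$, and for both the discrete and the continuous Fréchet distance, it is NP-hard to distinguish instances of $(1,\ell)$-CENTER in $\mathbb R^d$ with optimal cost at most $1$ from those with optimal cost at least $3$. In particular, $(k,\ell)$-CENTER is NP-hard to approximate within any factor below $3$, even for $k=1$.*

### 4.2 The Proof

Given integer shifts $\sigma=(\sigma_w)_{w\in V}$, let
$$U(\sigma)=\bigcup_{w\in V}(M_w+\sigma_w)$$
be the set of shifted marks.

**Observation 2.** *Suppose that $|\sigma_w|\le5$ for all $w$. Then $|U(\sigma)|\ge4q$, with equality if and only if $\sigma_{v_i}-\sigma_{u_i}\in\{\pm1,\pm2\}$ for all $i$.*

*Proof.* Edge $i$ contributes the four numbers $20i+\sigma_{u_i}+\{\pm1,\pm2\}$ and the number $20i+\sigma_{v_i}$. The fifth number is one of the first four exactly when the stated condition holds. All five are within $7$ of $20i$, so different edges contribute disjoint sets. ∎

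**Lemma 3.** *If $G$ is 3-colorable, then there is a curve $c$ with $|c|=\ell$ and $d_{DF}(c,\gamma_w)\le1$ for all $w\in V$.*

*Proof.* Let $\sigma$ be a proper coloring with colors $-1,0,1$. By Observation 2, the set $U=U(\sigma)\subseteq[17,N-17]$ has $4q$ elements. Define $c$ by the blocks $j=0,\dots,N$, where
$$\text{block } j \text{ of }c=\begin{cases}h_j\ Z_2&\text{if } j\in U,\\ h_j\ \,0&\text{otherwise.}\end{cases}$$
Then $|c|=2(N+1)+4qs=\ell$.

Fix $w$, and pair block $j$ of $\gamma_w$ with block $j+\sigma_w$ of $c$ whenever both exist. The two peaks differ by at most $1$, and we match them. Since $M_w+\sigma_w\subseteq U$, the remainders of the two blocks are
$$Z_3\text{ and }Z_2,\qquad Z_1\text{ and }Z_2,\qquad\text{or}\qquad Z_1\text{ and }0.$$
In the first two cases we match them term by term. In the third we match all of $Z_1$ to the vertex $0$. Every matched pair is at distance at most $1$.

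If $\sigma_w\ne0$, then block $0$ of one curve and block $N$ of the other remain unpaired. Match the former to the first vertex of the opposite curve, and the latter to the last vertex of the opposite curve. These distances are also at most $1$, because blocks $0$ and $N$ consist of zeros in $c$ and lie in $[-1,1]$ in $\gamma_w$. ∎

For the converse, we read the shifts off an arbitrary polygonal curve $c$ in $\mathbb R$. An *ascent* of $c$ is a time interval $[x,y]$ with $c(x)=6$, $c(y)=12$, and $6<c(t)<12$ for $x<t<y$. Distinct ascents are disjoint. Define the *phase* of a time $t$ as
$$\varphi(t)=14+\text{the number of ascents completed by time }t.$$
The function $\varphi$ is nondecreasing and depends only on $c$.

**Lemma 4.** *Let $\gamma=\gamma_w$ be parameterized so that $|c(t)-\gamma(t)|<3$ for all $t$. Then there is $\sigma_w\in\{0,\dots,5\}$ with the following property. If $15\le j\le N-15$ and $t$ is a time between peaks $j$ and $j+1$ with $\gamma(t)\le3$, then $\varphi(t)=j+\sigma_w$.*

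*Proof.* The times at which $\gamma>3$ form one interval around each peak $j$ with $h_j>3$. Call this interval *hill* $j$. On a hill, $\gamma$ first increases and then decreases.

Throughout an ascent $[x,y]$ we have $\gamma>3$, so the ascent lies within a single hill. Moreover $\gamma(x)<9<\gamma(y)$, so the ascent contains the unique time at which $\gamma$ rises through $9$ on that hill. Hence every hill contains at most one ascent, and a hill of height at most $9$ contains none. A hill of height $15$ contains exactly one, since $c<6$ at its start and $c>12$ at its peak.

Let $\sigma_w$ be the total number of ascents on hills $10,\dots,14$. The ascents completed by time $t$ are these, together with one on each of the hills $15,\dots,j$. Thus $\varphi(t)=14+\sigma_w+(j-14)=j+\sigma_w$. ∎

**Lemma 5.** *If a curve $c$ in $\mathbb R$ satisfies $|c|\le\ell$ and $d_F(c,\gamma_w)<3$ for all $w\in V$, then $G$ is 3-colorable.*

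*Proof.* Reparameterize each $\gamma_w$ so that $|c(t)-\gamma_w(t)|<3$ for all $t$, and let $\sigma_w$ be given by Lemma 4. Consider $p\in U(\sigma)$, say $p=j+\sigma_w$ with $j\in M_w$. At the $s+1$ times when $\gamma_w$ visits the vertices of $Z_3$ in block $j$, the curve $c$ is alternately negative and positive. By Lemma 4, all these times have phase $p$. So $c$ changes sign at least $s$ times within phase $p$.

Different phases are disjoint time intervals. Since $c$ is linear on each edge, it changes sign at most $|c|-1$ times in total. Therefore
$$s\,|U(\sigma)|\le\ell-1<s(4q+1),$$
which gives $|U(\sigma)|\le4q$. By Observation 2, the shifts of adjacent vertices differ by $1$ or $2$. Hence $w\mapsto\sigma_w\bmod3$ is a proper coloring. ∎

*Proof of Theorem 1.* Let $d=1$, and recall that $d_F\le d_{DF}$. If $G$ is 3-colorable, Lemma 3 gives cost at most $1$ under both distances. Otherwise, Lemma 5 shows that every solution has cost at least $3$ under both distances.

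For $d>1$, place the input curves on a coordinate axis. Projecting a center orthogonally onto this axis increases neither its number of vertices nor its distance to any input curve, so the optimal cost is unchanged. The theorem follows because 3-colorability is NP-complete [9]. ∎

## 5 Extension to the Minimum Enclosing Ball Problem

When the center may have any number of vertices, additional zigzags cost nothing. We therefore forbid them at the positions that correspond to equal colors. For $w\in V$ let
$$F_w=\{20i-3,\ 20i,\ 20i+3 : u_i=w\}.$$
This set is disjoint from $M_w$. Obtain $\gamma'_w$ from $\gamma_w$ by replacing the zigzag $Z_1$ with the single vertex $1$ in every block $j\in F_w$. The hills keep their shape, so Lemma 4 holds for $\gamma'_w$ with the same proof.

**Theorem 6.** *For every $d\ge1$, and for both the discrete and the continuous Fréchet distance, it is NP-hard to approximate the radius of the minimum enclosing ball of a set of polygonal curves in $\mathbb R^d$ within any factor below $2$.*

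*Proof.* As before, it suffices to treat $d=1$. We show that the radius of $\{\gamma'_w : w\in V\}$ is at most $1$ if $G$ is 3-colorable, and at least $2$ otherwise.

Suppose that $G$ is 3-colorable, and take $\sigma$, $U$ and $c$ from the proof of Lemma 3. The elements of $U$ within $10$ of $20i$ are exactly $20i+\sigma_{u_i}+\{\pm1,\pm2\}$. Hence $F_w+\sigma_w$ is disjoint from $U$ for every $w$. In the pairing of that proof, each new vertex $1$ is therefore matched to a vertex $0$ of $c$. This gives $d_{DF}(c,\gamma'_w)\le1$ for all $w$.

Conversely, let $c$ be any polygonal curve with $d_F(c,\gamma'_w)<2$ for all $w$. Reparameterize the input curves so that $|c(t)-\gamma'_w(t)|<2$ for all $t$, and let $\sigma_w\in\{0,\dots,5\}$ be given by Lemma 4. Suppose that some edge $(u,v)=(u_i,v_i)$ has $\sigma_u\equiv\sigma_v\pmod3$. Then $\sigma_v-\sigma_u\in\{0,\pm3\}$, so
$$j=20i+\sigma_v-\sigma_u\in F_u.$$

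Let $t$ be a time at which $\gamma'_v$ visits a vertex $-3$ in block $20i$. Then $c(t)<-1$, and so $\gamma'_u(t)<1$. Also, $\varphi(t)=20i+\sigma_v=j+\sigma_u$.

The curve $\gamma'_u$ traverses the zigzags of blocks $j-1$ and $j+1$ in phases $\varphi(t)-1$ and $\varphi(t)+1$, so $t$ lies between these two zigzags. Since $\gamma'_u(t)\le3$ and $\varphi(t)=j+\sigma_u$, Lemma 4 places $t$ between peaks $j$ and $j+1$ of $\gamma'_u$. There the vertex sequence of $\gamma'_u$ is $15,1,15$, which contradicts $\gamma'_u(t)<1$. Hence $w\mapsto\sigma_w\bmod3$ is a proper coloring. ∎
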